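\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\effdim}{\mathrm{eff.}\dim}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Effective dimension of relatively free semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the growth of the minimal dimension of an injective linear
representation of the $n$-generated free monoid in the variety of an arbitrary
finite monoid. Over an algebraically closed field it is bounded, polynomial or
exponential, and we determine exactly when each case occurs. We also find all
periodic varieties of semigroups whose free semigroups of infinite rank are
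linear in a given positive characteristic. In particular, every relatively free
nilpotent group of prime power exponent is linear.
\end{abstract}

\maketitle

\section{Introduction}

The effective dimension of a finite semigroup over a field $\Bbbk$ is the least
$D$ for which the semigroup embeds in $\mathrm{Mat}_{D\times D}(\Bbbk)$.
Mazorchuk and Steinberg~\cite{MS} posed the problem of finding it, for natural
families of semigroups, in terms of the parameters of the family. Several of
their families consist of free objects in a variety, and these behave very
differently from one another. Over an algebraically closed field, the free
nilpotent semigroup of a fixed index has effective dimension independent of the
number $n$ of generators, while the free left regular band needs dimension
$\binom n2+n+1$.

Every finite semigroup $S$ gives a family of this kind, namely the free objects
$F_S(n)$ of the variety that it generates. Writing $d_S(n)$ for the effective
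dimension of $F_S(n)$, one is led to ask:
\begin{enumerate}[$($a$)$]
\item\label{qa} How does the structure of $S$ govern the growth of $d_S(n)$?
\item\label{qb} When is $d_S(n)$ bounded? More generally, which periodic
varieties have linear free objects of infinite rank?
\end{enumerate}

Earlier work on effective dimension has mostly treated one family at a time,
see~\cite{KiRo,MS,EJK}. Models for an answer to~\eqref{qa} are Kemer's dichotomy
for the codimensions of a PI-algebra~\cite{Ke} and the theorem of Higman and
P.~M.~Neumann~\cite{Hi,Ne} that a finite group $G$ is nilpotent exactly when
$\log|F_G(n)|$ grows polynomially. For groups, the linearity of relatively free
objects is a question going back to Magnus, see~\cite{We}. In response to a
question of Hartley, Wehrfritz~\cite{We} proved that the free nilpotent groups of
class $c$ and exponent $p^e$ are linear, under restrictions on the parameters
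which cover, for instance, $c\le2$.

We answer~\eqref{qa} for all finite monoids $M$ and all fields. The function
$d_M(n)$ is polynomially bounded if the regular $\J$-classes of $M$ are
orthodox subsemigroups with nilpotent subgroups, and it is exponential for every
other $M$. Thus there is no intermediate growth, and the dividing line does not
depend on the field. We answer~\eqref{qb} in every characteristic $p>0$: the
periodic varieties with linear free objects are those generated by a finite
semigroup whose local monoids are $p$-groups. This removes the restrictions from
Wehrfritz's theorem and extends it to all subvarieties. The analogue in
characteristic zero is false. There is a commutative nilpotent $S$ for which
$d_S(n)$ is bounded in every positive characteristic but has order $\log n$ over
$\mathbb C$. We do not compute the degree of the polynomial growth or the base of
the exponential growth, and for semigroups without identity we settle
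only the sublinear range of~\eqref{qa}.

The lower bounds use R.~Steinberg's theorem on tensor powers, the
Clifford--Munn--Ponizovski\u{\i} theory and, in the modular case, logarithmic
derivatives. The device of pairing up generators is adapted from Zhuk's work on
generating sets of powers~\cite{Zh}. The polynomial upper bound combines known
results on unambiguous products~\cite{PST} and on equations over nilpotent
groups~\cite{GR,Ho}. Arguments of that kind, and the class of monoids that
appears, are familiar from complexity theory, see~\cite{Te,Kl}. The linearity
theorem rests on interpolation by polynomials with $p$-power roots. It was
suggested by Koll\'ar's theorem~\cite{Ko} that quotients by finite equivalence
relations exist in positive characteristic.

Section~\ref{s2} fixes notation and states the two main theorems.
Section~\ref{s3} proves the polynomial bound. In Section~\ref{s4} we show that a
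small effective module forces all simple modules to be controlled by few
homomorphisms to $M$, and Section~\ref{s5} proves the exponential bound.
Section~\ref{s6} contains the linearity theorem and Section~\ref{s7} treats
characteristic zero. We end with a table of examples.

\section{Relatively free semigroups}\label{s2}

Throughout, $\Bbbk$ is a field of characteristic $p\ge0$. If $p=0$, a
\emph{$p$-group} means the trivial group. We refer to~\cite{RS} for finite
semigroup theory. We write $s^\omega$ for the idempotent power of $s$ and $G_e$
for the maximal subgroup at an idempotent $e$.

\subsection{The main results}

Let $S$ be a finite semigroup and $X$ a set of \emph{letters}. We write $F_S(X)$,
or $F_S(n)$ if $|X|=n$, for the free semigroup on $X$ in the variety generated by
$S$. A \emph{test} is a homomorphism $F_S(X)\to S$. Tests correspond to maps
$X\to S$ and they separate the points of $F_S(X)$. Hence
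\[
d_S(n):=\effdim_\Bbbk(F_S(n))\le |S|^n(|S|+1).
\]
For a monoid $M$ we use the same notation in the category of monoids. This
changes the free object by at most an identity element, and so changes $d_M(n)$
by at most one.

Consider the following conditions on a finite monoid $M$:
\begin{enumerate}[(P1)]
\item every regular element lies in a subgroup;
\item the product of two $\J$-equivalent idempotents is idempotent;
\item every subgroup is nilpotent.
\end{enumerate}
Under (P1) the regular $\J$-classes are completely simple subsemigroups. The
three conditions together say that each regular $\J$-class is the direct product
of a rectangular band and a nilpotent group.

\begin{theorem}\label{main1}
Let $M$ be a finite monoid and $\Bbbk$ any field.
\begin{enumerate}[$($i$)$]
\item\label{main1.1} If $M$ satisfies {\rm(P1)--(P3)}, then $F_M(n)$ acts
effectively on a set of size polynomial in $n$. In particular, $d_M(n)$ is
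polynomially bounded.
\item\label{main1.2} Otherwise there is $c>1$ such that $d_M(n)\ge c^n$ for all
large $n$.
\end{enumerate}
\end{theorem}

A finite semigroup $S$ is a \emph{local $p$-group} if $eSe$ is a $p$-group for
every idempotent $e$. Examples are $p$-groups, nilpotent semigroups and
rectangular bands.

\begin{theorem}\label{main2}
Let $S$ be a finite semigroup and let $\Bbbk$ be algebraically closed.
\begin{enumerate}[$($i$)$]
\item\label{main2.1} If $S$ is not a local $p$-group, then there is $c>0$ such
that $d_S(n)\ge cn$ for all large $n$.
\item\label{main2.2} If $S$ is a local $p$-group and $p>0$, then $d_S(n)$ is
bounded.
\item\label{main2.3} If $S$ is a local $p$-group and $p=0$, then
$d_S(n)=O(\log n)$. There is a commutative nilpotent $S$ with
$d_S(n)\ge\log_2n$.
\end{enumerate}
\end{theorem}

A monoid is a local $p$-group only if it is a $p$-group. So over an algebraically
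closed field $d_M(n)$ is bounded for $p$-groups, lies between a linear function
and a polynomial for the other monoids satisfying (P1)--(P3), and is exponential
in all remaining cases.

\subsection{Representation theoretic tools}

Extending the field cannot increase the effective dimension, and
Theorem~\ref{main1}\eqref{main1.1} does not involve the field. So we assume from
now on that $\Bbbk$ is algebraically closed. Modules over monoids are unital. We
use two classical facts about a finite monoid $F$.

The first is the Clifford--Munn--Ponizovski\u{\i} theorem, see~\cite{GMS}. Each
simple $\Bbbk F$-module $W$ has an \emph{apex}: a regular $\J$-class $J$ such that
$sW\ne0$ if and only if $s\ge_\J J$. For an idempotent $e\in J$, the map
$W\mapsto eW$ is a bijection from the isomorphism classes of simple modules with
apex $J$ to those of simple $\Bbbk G_e$-modules. This holds over any field.

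The second follows from R.~Steinberg's theorem~\cite{St},
see~\cite[Corollary~2]{MS}. If $V$ is an effective module, then every simple
module is a composition factor of a (possibly empty) tensor product of
composition factors of $V$.

We also need Burnside's trace argument.

\begin{lemma}\label{burnside}
Let $G\le\mathrm{GL}_D(\Bbbk)$ be a finite group of exponent dividing $E$, and
let $O$ be the kernel of its action on the composition factors of $\Bbbk^D$. Then
$O$ is a normal $p$-subgroup and $|G/O|\le E^{D^3}$.
\end{lemma}

\begin{proof}
The group $O$ is unipotent, hence a $p$-group. On a composition factor of
dimension $d$, some $d^2$ elements $g_i\in G$ span all endomorphisms, so the
action of $g$ is determined by the traces of the $gg_i$. Each trace is a sum of
$d$ roots of $t^E-1$ and so takes at most $E^d$ values. Finally, the sum of the
numbers $d^3$ over all composition factors is at most $D^3$.
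\end{proof}

We let $E$ be a common multiple of the orders of the subgroups of the generating
semigroup. The subgroups of the free objects then have exponent dividing $E$.

\section{The polynomial bound}\label{s3}

We show that under (P1)--(P3) a false identity stays false when all but a bounded
number of suitably chosen letters are deleted. The first lemma is the Ramsey
argument of~\cite{GR,Ho}.

\begin{lemma}\label{ramsey}
For each finite nilpotent group $G$ there is a number $b$ with the following
property. Let the factors of a product $g_1\cdots g_N$ in $G$ be labeled by
letters, and let $\pi(Z)$ be the product with all factors labeled by letters of
$Z$ omitted. Then every set of $b$ letters has a non-empty subset $Z$ with
$\pi(Z)=\pi(\emptyset)$.
\end{lemma}

\begin{proof}
Write $G$ as the product of its Sylow subgroups $G_q$. Choose $c$ such that the
$c$-th power of the augmentation ideal of each $\mathbb F_qG_q$ is zero. Writing
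each factor as $1+(g_i-1)$ shows that the component
$\pi_q(Z)\in\mathbb F_qG_q$ is a multilinear polynomial of degree less than $c$
in the indicator variables of $Z$.

Put $L=|G|\cdot c!$. If $b$ is large, Ramsey's theorem gives a subset $Z$ of size
$L$ such that $\pi(T)$ depends only on $|T|$ for $T\subseteq Z$ with $|T|<c$. The
coefficient of the monomial indexed by such a $T$ is then an element
$\alpha_{|T|}$ depending only on $|T|$. As $q$ divides $\binom Lj$ for $0<j<c$,
we get $\pi_q(Z)=\sum_{j<c}\binom Lj\alpha_j=\alpha_0=\pi_q(\emptyset)$.
\end{proof}

We use the following theorem of Pin, Straubing and Th\'erien~\cite{PST}, see
also~\cite{PW}. Let $\alpha\colon M\to N$ be a homomorphism of finite monoids
such that $fsf=f$ whenever $f$ is idempotent and $\alpha(s)=\alpha(f)$. Then every
language recognized by $M$ is a finite union of products
$L_0a_1L_1\cdots a_kL_k$, where the $a_i$ are letters and the $L_i$ are
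recognized by monoids in the pseudovariety generated by $N$.

\begin{proof}[Proof of Theorem~\ref{main1}\eqref{main1.1}]
Let $J$ be a regular $\J$-class of $M$ and fix an idempotent $e\in J$. Since all
regular $\J$-classes are subsemigroups, the elements $s\ge_\J J$ form a submonoid.
Moreover, $xy=xey$ for $x,y\in J$. Hence the map $\alpha_J\colon M\to G_e\cup\{0\}$
sending $s$ to $ese$ if $s\ge_\J J$, and to $0$ otherwise, is a homomorphism. If
$f\in J$ is idempotent and $\alpha_J(s)=\alpha_J(f)$, then $ese=e$ and
$fsf=f(ese)f=f$. So the quoted theorem applies to the product of the $\alpha_J$.

Regard $M$ as an alphabet. For each $m\in M$, the set of words in $M^*$ with
product $m$ is thus a finite union of products $L_0a_1L_1\cdots a_kL_k$. Fix these
decompositions. As $G_e\cup\{0\}$ is a quotient of $G_e\times\{0,1\}$, there is a
homomorphism $\psi$ from $M^*$ to a finite nilpotent group $H$ such that
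membership of a word in each $L_i$ depends only on its set of letters and its
image under $\psi$.

Now let $u,v$ be words over $X$ and $h$ a test with $h(u)\ne h(v)$. Let
$\bar h\colon X^*\to M^*$ be the corresponding letter-to-letter map. Factor
$u=u_0x_1u_1\cdots x_ku_k$ according to one of the fixed products containing
$\bar h(u)$, and factor $v$ likewise. Form a set $B_0\subseteq X$ from the marked
letters of both factorizations together with, for each factor $w=u_i$ or $v_i$
and each letter $m$ of $\bar h(w)$, one letter of $w$ mapped to $m$. The size of
$B_0$ and the number of factors are bounded in terms of $M$.

The tuple of all $\psi\bar h(u_i)$ and $\psi\bar h(v_i)$ is a labeled product in
a bounded direct power of $H$. By repeated use of Lemma~\ref{ramsey} we can delete
letters outside $B_0$, without changing this tuple, until at most $K$ letters
remain, where $K$ depends only on $M$. The shortened factors are still mapped into
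the same languages $L_i$. So the shortened words still have the distinct values
$h(u)$ and $h(v)$.

For $n\ge K$, deletion of letters therefore embeds $F_M(n)$ in the direct product
of $\binom nK$ copies of $F_M(K)$. It follows that $F_M(n)$ acts effectively on
$\binom nK|F_M(K)|$ points.
\end{proof}

\section{Effective modules and tests}\label{s4}

In this section and the next, $F=F_M(X)$ with $|X|=n$, and $V$ is an effective
$F$-module of dimension $D$.

\subsection{Few tests control the simple modules}

There is no reason for $V$ itself to be built from a small number of tests. The
next result is a substitute. We say that a module \emph{factors through} a
homomorphism if elements with the same image act in the same way.

\begin{proposition}\label{fewtests}
There is a set of at most $D+D^4\log_2E$ tests such that every simple $F$-module
factors through their product.
\end{proposition}

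\begin{proof}
At most $D$ classes $J$ are apexes of composition factors of $V$. For each of
them fix an idempotent $e\in J$ and choose:
\begin{enumerate}[(1)]
\item one test through which some simple module with apex $J$ factors, if there
is such a test;
\item at most $D^3\log_2E$ tests whose common kernel on $G_e$ is a $p$-group.
\end{enumerate}
To see that (2) is possible, apply Lemma~\ref{burnside} to the effective
$G_e$-module $eV$. Let $K$ be the common kernel of the tests chosen so far. If $K$
is not a $p$-group, add a test that does not kill some element of $K$ of prime
order different from $p$. The new kernel $K'$ is such that $K/K'$ is not a
$p$-group. Then $K'O\ne KO$, since otherwise $K=K'(K\cap O)$. So each step at
least halves $|KO/O|$.

Let $\varphi\colon F\to F'$ be the product of all the chosen tests, with $F'$ its
image. Let $J$ be any regular $\J$-class. Assuming that all simple modules with
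apex strictly below $J$ factor through $\varphi$, we prove the same for those
with apex $J$.

Suppose first that some effective module has no composition factor with apex $J$.
A simple module $W$ with apex $J$ is a composition factor of a tensor product of
composition factors $W_i$ of this effective module. No $W_i$ is annihilated by
$J$, so each has apex strictly below $J$. Hence the $W_i$, and with them $W$,
factor through $\varphi$.

Both $V$ and $\bigoplus_g\Bbbk[g(F)]$, where $g$ runs over all tests, are
effective. So we may assume that $J$ is the apex of a composition factor of $V$
and that a test as in (1) exists. Then some simple module with apex $J$ factors
through $\varphi$. An element $s$ with $\varphi(s)\ge_\J\varphi(e)$ cannot
annihilate that module, whence
\begin{equation}\label{eq1}
\varphi(s)\ge_\J\varphi(e)\iff s\ge_\J e .
\end{equation}
Applying \eqref{eq1} to $s\in eFe$ shows that $\varphi$ maps $G_e$ onto
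$G_{\varphi(e)}$. The kernel is a normal $p$-subgroup by (2), so it acts trivially
on all simple $G_e$-modules.

Let $W$ be simple with apex $J$. Then $eW$ is a simple $G_{\varphi(e)}$-module.
Let $W'$ be the corresponding simple $F'$-module. By \eqref{eq1} its apex as an
$F$-module is $J$, and $eW'\cong eW$. Thus $W\cong W'$ factors through $\varphi$.
\end{proof}

\subsection{Selections}

Put $r=|M|+1$. Set aside a bounded number of auxiliary letters, and divide the
other letters into as many disjoint blocks of size $r$ as possible. The number of
blocks is $m=n/r-O(1)$. A \emph{selection} is a choice of two distinct letters
$x_i,x_i'$ in the $i$-th block, for $i=1,\dots,m$. A \emph{coloring} is a map on
$X$ with at most $|M|$ values; for example, a test is a coloring. Given a
selection, a coloring is \emph{degenerate at $i$} if $x_i$ and $x_i'$ have the
same color.

\begin{lemma}\label{selection}
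There is $\beta>1$, depending only on $|M|$, such that the following holds for
large $m$. For any family of fewer than $\beta^m$ colorings there is a selection
for which each of them is degenerate at $|M|$ or more indices.
\end{lemma}

\begin{proof}
Choose the selection at random. Each block has two letters of the same color, so
a given coloring is degenerate at $i$ with probability at least $r^{-2}$,
independently for different $i$. The probability that this happens for fewer than
$|M|$ indices is at most $\sum_{j<|M|}\binom mj(1-r^{-2})^{m-j}$, which decays
exponentially in $m$.
\end{proof}

Together with Proposition~\ref{fewtests} this gives our main criterion.

\begin{corollary}\label{criterion}
Suppose that for each selection there are $u,v\in F$ which act differently on
some simple module, but have the same image under every test that is degenerate
at some index. Then $D+D^4\log_2E\ge\beta^m$, provided that $m$ is large.
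\end{corollary}

\section{The exponential bound}\label{s5}

Theorem~\ref{main1}\eqref{main1.2} is the union of Propositions~\ref{p1},
\ref{p3} and~\ref{p2} below.

\subsection{Regular elements outside subgroups}

\begin{proposition}\label{p1}
If $M$ fails {\rm(P1)}, then $d_M(n)$ grows exponentially.
\end{proposition}

\begin{proof}
Choose $a,b\in M$ such that $aba=a$ and $a$ lies in no subgroup. Then $ab$ is an
idempotent $\J$-equivalent to $a$, while $a^2<_\J a$.

Take one auxiliary letter $z$ and fix a selection. Let $Y$ be the submonoid of $F$
generated by $x_1,\dots,x_m$, and let $y_0$ lie in the minimal ideal of $Y$. Let
$T$ be the subsemigroup generated by all $zyx_i'y'$ with $y,y'\in Y$ and
$1\le i\le m$, and let $T^+$ be generated by $T$ and $zy_0$. Choose an idempotent
$e$ in the minimal ideal of $T$ and an idempotent $f\le e$ in the minimal ideal
of $T^+$.

Let $g$ be a test that is degenerate at $i$. We can write $y_0=yx_iy'$ with
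$y,y'\in Y$. Then $g(zy_0)=g(zyx_i'y')$, and so $g(T^+)=g(T)$. Thus $g(e)$ and
$g(f)$ are comparable idempotents of the same minimal ideal, and hence are equal.

Now take a test $h$ with $h(z)=a$, $h(x_i)=1$ and $h(x_i')=b$ for all $i$. Then
$h(T)=\{ab\}$, whereas $h(f)\le_\J h(zy_0)^2=a^2$. So $e\ne f$. The non-zero
idempotent $e-f$ is not in the radical of $\Bbbk F$, so $e$ and $f$ act
differently on some simple module. Corollary~\ref{criterion} applies.
\end{proof}

\subsection{Non-nilpotent subgroups}

\begin{proposition}\label{p3}
If $M$ fails {\rm(P3)}, then $d_M(n)$ grows exponentially.
\end{proposition}

\begin{proof}
Let $H$ be a non-nilpotent subgroup of $M$. It has a chief factor whose
centralizer $C$ is proper; fix $a\in H\setminus C$. Let $e$ be an idempotent in the
minimal ideal of $F$ and put $G=G_e=eFe$. Consider the tests $h$ which map the
first $|H|$ letters onto $H$ in a fixed way and send each other letter to $a$ or
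to the identity of $H$. Since $h(exe)=h(x)$ for $x\in X$, each of them maps $G$
onto $H$, and the groups $G\cap h^{-1}(C)$ are pairwise distinct. So the chief
factors of $G$ have at least $2^{n-|H|}$ different centralizers.

On the other hand, take a composition series $(V_i)$ of the $G$-module $eV$ and
let $O$ be as in Lemma~\ref{burnside}. Filter $O$ by the normal subgroups
$O_j=\{g:(g-1)V_i\subseteq V_{i-j}\text{ for all }i\}$. Then $O_j/O_{j+1}$ embeds,
compatibly with conjugation, in
\[
\bigoplus_i\mathrm{Hom}_\Bbbk(V_i/V_{i-1},V_{i-j}/V_{i-j-1}).
\]
These $\Bbbk G$-modules have at most $D^2$ composition factors in all. If $p>0$,
a simple $\Bbbk G$-module is the sum of the scalar multiples of a simple
$\Fp G$-submodule, and these are all isomorphic. So the chief factors of $G$
inside $O$ fall into at most $D^2$ isomorphism classes. If $p=0$, there are none.
A chief series has at most $D^3\log_2E$ factors above $O$. By the
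Jordan--H\"older theorem, $D^2+D^3\log_2E\ge2^{n-|H|}$.
\end{proof}

\subsection{Non-orthodox $\J$-classes}

Assume now that $M$ satisfies (P1) and (P3) but not (P2). In positive
characteristic this failure can be invisible to the simple modules. We begin by
concentrating it in an elementary abelian group.

For a function $\phi$ from a monoid $N$ to a group and $s,s'\in N$, put
\[
(\partial_{s,s'}\phi)(y)=\phi(ys)^{-1}\phi(ys').
\]
A \emph{derivative of order $j$} of $\phi$ is the result of applying $j$ such
operators.

A \emph{template} is a word $w$ in symbols $e,y,z_1,\dots,z_t$ which begins and
ends with $e$. An \emph{instance} of $w$ consists of a submonoid $N\le M$, an
idempotent $e$ in the minimal ideal of $N$, and values $z_1,\dots,z_t\in N$. In an
instance, $w$ is a function of $y\in N$ with values in the nilpotent group $eNe$.
Inverses in this group are $(2E-1)$-st powers, so commutators and derivatives of
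templates are again templates. We write $w^{(j)}$ for the derivative of order $j$
with respect to $2j$ new symbols. Call $w$ \emph{persistent} if, for every $j$,
the template $w^{(j)}$ takes a value different from $e$ in some instance. If $w$
is persistent, then so is each $w^{(j)}$.

\begin{lemma}\label{template}
There are a prime $\ell$ and a persistent template whose values, in every
instance, are central elements of $eNe$ of order dividing $\ell$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be idempotents of a $\J$-class $J$ such that $f_1f_2$ is not
idempotent. Let $e$ be the identity of the group containing $f_1f_2$, so that
$f_1e=e=ef_2$. With $N=J\cup\{1\}$ and $z_i=f_i$, the template $ez_1yz_2e$ is
non-trivial at $y=1$ and trivial at $y=e$. The operator $\partial_{1,e}$ preserves
these two properties. So persistent templates exist.

Let $\gamma_i$ denote the lower central series of $eNe$, and choose $c$ with
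$\gamma_{c+1}$ trivial in all instances. The \emph{depth} of a template is the
largest $i\le c+1$ such that its values lie in $\gamma_i$ in all instances. Let
$w$ be persistent of maximal depth $d$; clearly $d\le c$.

Let $z$ be a new symbol. The depth of $[w^{(j)},eze]$ exceeds $d$. It is
non-decreasing in $j$, because the elements that are central modulo $\gamma_i$
form a subgroup. Replacing $w$ by some $w^{(j)}$, we may assume that this depth
has the same value $i$ for all $j\ge0$. Suppose that $i\le c$. On the subgroup of
elements central modulo $\gamma_i$, the map $x\mapsto[x,eze]\gamma_{i+1}$ is a
homomorphism. Therefore
\[
[w,eze]^{(j)}\equiv[w^{(j)},eze]\pmod{\gamma_{i+1}}.
\]
The right hand side is non-trivial in some instance. So $[w,eze]$ is persistent
of depth $i>d$, a contradiction. Hence $i=c+1$, that is, $w$ has central values.

For templates with central values, taking powers commutes with taking
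derivatives. As $w^E$ is not persistent, there are an integer $a$ and a prime
$\ell$ such that $w^a$ is persistent and $w^{a\ell}$ is not. For large $j$, the
template $(w^a)^{(j)}$ is as required.
\end{proof}

The next lemma deals with the case $\ell=p$. What matters is that the degree bound
is independent of $R$ and $A$.

\begin{lemma}\label{dlog}
Let $p>0$, let $R$ be a finite $\Fp$-algebra and let $A$ be an elementary abelian
$p$-group of units of $R$. Then every homomorphism $\chi\colon A\to(\Fp,+)$ is the
restriction of a polynomial of degree at most $p$ on the $\Fp$-space $R$.
\end{lemma}

\begin{proof}
We may assume that $A$ generates $R$. Then $R$ is a quotient of
$\widetilde R=\Fp[t_1,\dots,t_s]/(t_1^p,\dots,t_s^p)$, with the $t_i$ mapping to
the elements $a-1$, $a\in A$. Let $\mathfrak m$ and $\widetilde{\mathfrak m}$ be
the maximal ideals. The group $1+\mathfrak m$ is elementary abelian, so $\chi$
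extends to it, and then lifts to $1+\widetilde{\mathfrak m}$. The map
$1+\widetilde{\mathfrak m}\to1+\mathfrak m$ has an affine section, so it suffices
to treat the lift. The logarithmic derivative
\[
1+\widetilde{\mathfrak m}\longrightarrow\widetilde R^{\,s},\qquad
u\longmapsto\bigl(u^{p-1}\,\partial u/\partial t_i\bigr)_{i=1}^s,
\]
is a group homomorphism, because $u^{p-1}=u^{-1}$. It is injective, since an
element of $\widetilde R$ with vanishing partial derivatives is constant. So the
lift of $\chi$ is the composite of this map, which has degree at most $p$, with a
linear functional.
\end{proof}

\begin{proposition}\label{p2}
If $M$ satisfies {\rm(P1)} and {\rm(P3)} but not {\rm(P2)}, then $d_M(n)$ grows
exponentially.
\end{proposition}

\begin{proof}
Take $w$ and $\ell$ from Lemma~\ref{template}, and use the auxiliary letters
$z,z_0,z_1,\dots,z_t$. Let $e\le z_0^\omega$ be an idempotent in the minimal ideal
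of $F$. Evaluating $w$ in $F$ gives a function $\phi\colon F\to G_e$. Each test
$g$ yields an instance with $N=g(F)$, and tests separate points. So the values of
$\phi$ generate an elementary abelian $\ell$-group $A$. For a given selection put
\[
u=(\partial_{x_1,x_1'}\cdots\partial_{x_m,x_m'}\phi)(z)\in A.
\]
Since $w$ is persistent, some instance has a derivative of order $m$ with a
non-trivial value. Let $h$ be the test sending $z$, the $z_j$ with $j\ge1$, and
the $x_i,x_i'$ to the corresponding elements, $z_0$ to the idempotent of the
instance, and unused letters to $1$. Then $h(e)=h(z_0)$, because $h(z_0)$ lies in
the minimal ideal of $N$. Hence $h(u)\ne h(e)$.

Suppose that $\ell\ne p$. Then $u$ is not unipotent, so $u$ and $e$ act
differently on some simple module. A test that is degenerate at $i$ makes the
values of $\partial_{x_i,x_i'}\cdots\partial_{x_m,x_m'}\phi$ trivial, and so
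identifies $u$ with $e$. Corollary~\ref{criterion} applies.

Suppose that $\ell=p$. Let $R$ be the $\Fp$-span of $F$ in
$\mathrm{End}_\Bbbk(V)$, put $K=p|w|$, where $|w|$ is the length of $w$, and
consider the $F$-module
\[
U=\bigl(\Bbbk\oplus(R\otimes_{\Fp}\Bbbk)\bigr)^{\otimes K},
\]
where $\Bbbk$ is the trivial module. We first bound the number $Q$ of isomorphism
classes of composition factors of $U$. The traces of elements of $F$ on a
composition factor of $V$ lie in the splitting field of $t^E-1$, which has degree
at most $E$ over $\Fp$. As in Lemma~\ref{burnside}, it follows that the image of
$R$ on a factor of dimension $d$ has $\Fp$-dimension at most $Ed^2$. So $R$ has a
nilpotent ideal of codimension at most $ED^2$, and the distinct composition
factors of $R\otimes\Bbbk$ have total dimension at most $ED^2$. Hence
$Q\le(1+ED^2)^K$.

Now fix a selection, with $u$ and $h$ as above. Choose $\chi\colon A\to\Fp$ which
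factors through $h$ and has $\chi(u)\ne0$, and put $f=\chi\circ\phi$. By
Lemma~\ref{dlog}, applied to $eRe$, the function $f$ is the restriction to $F$ of
a polynomial of degree at most $K$ on $R$. Thus it is a matrix coefficient of $U$.
The $\Bbbk$-span $L$ of its translates $y\mapsto f(ys)$, $s\in F$, is therefore a
subquotient of $U$. Since $f(y)$ depends only on $h(y)$, the module $L$ factors
through $h$ and has dimension at most $|M|$. Extending $f$ linearly, we have
\[
f\bigl(z(x_1'-x_1)\cdots(x_m'-x_m)\bigr)=\chi(u)\ne0.
\]
So $(x_1'-x_1)\cdots(x_m'-x_m)$ does not annihilate $L$. Consequently, fewer than
$|M|$ of the differences $x_i'-x_i$ annihilate every composition factor of $L$.

Color the letters by their action on the composition factors of $L$. This uses at
most $|M|$ colors and is degenerate at fewer than $|M|$ indices. Up to renaming
the colors, it is determined by a set of at most $|M|$ isomorphism classes of
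composition factors of $U$. So at most $(Q+1)^{|M|}$ colorings arise as the
selection varies. Lemma~\ref{selection} gives $(Q+1)^{|M|}\ge\beta^m$, and $D$ is
exponential in $n$.
\end{proof}

The identity element is essential in Theorem~\ref{main1}. The five-element
idempotent-generated $0$-simple semigroup $A_2$ fails (P1). Two words are equal in
its free semigroup exactly when they have the same first letter, last letter and
factors of length two~\cite{Tr}. Each of these $O(n^2)$ data is read off in a
quotient of bounded size, so the effective dimension is $O(n^2)$.

\begin{question}
Is $d_S(n)$ either polynomially bounded or exponential for every finite
semigroup $S$?
\end{question}

\section{Effective dimension of relatively free local $p$-groups}\label{s6}

\subsection{A linear lower bound}

\begin{proof}[Proof of Theorem~\ref{main2}\eqref{main2.1}]
Some local monoid of $S$ contains either two comparable idempotents or a group of
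prime order $\ell\ne p$. In the first case $F_S(n)$ maps onto the free
semilattice. The idempotents $e_1=x_1^\omega$ and
$e_i=(e_{i-1}x_ie_{i-1})^\omega$ then form a strictly decreasing chain. Their
ranks in an effective module are distinct, so $d_S(n)\ge n-1$.

In the second case $F_S(n)$ maps onto $(\mathbb Z/\ell\mathbb Z)^n$, and so
contains an $\ell$-group $P$ of order at least $\ell^n$. As $\ell\ne p$, an
effective representation of $P$ of dimension $D$ is monomial. Its diagonal
subgroup has order at most $E^D$, and an $\ell$-subgroup of the symmetric group
$\mathcal S_D$ has order at most $\ell^D$. Thus $\ell^n\le(E\ell)^D$.
\end{proof}

\subsection{Equivariant interpolation}

For the rest of this section $p>0$. Let $\mathcal P_i$ be the ring of polynomials
over $\Bbbk$ in $\lambda_1,\dots,\lambda_i$ and all their $p$-power roots. It is a
domain, and we view its elements as functions on $\Bbbk^i$. Let
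$Z_i\subseteq\Bbbk^i$ be the union of the hyperplanes $\lambda_s=0$ and
$\lambda_s=\lambda_t$, $s\ne t$.

\begin{lemma}\label{extend}
Let $W$ be a finite dimensional $\Bbbk\mathcal S_i$-module. Let
$\phi\colon Z_i\to W$ be an $\mathcal S_i$-equivariant map which, on each of the
hyperplanes, agrees with an element of $\mathcal P_i\otimes W$. Then $\phi$ extends
to an equivariant element of $\mathcal P_i\otimes W$.
\end{lemma}

\begin{proof}
We first ignore equivariance and work in one coordinate of $W$. Suppose that
$\psi$ agrees with $\phi$ on a union $Z'$ of some of the hyperplanes and that
$\psi'$ agrees with $\phi$ on another hyperplane $H$. By the Nullstellensatz, for
a large power $q$ of $p$ the function $(\psi-\psi')^q$ is the sum of a polynomial
vanishing on $Z'$ and a polynomial vanishing on $H$. Taking $q$-th roots gives
$\psi-\psi'=a+b$ with $a|_{Z'}=0$ and $b|_H=0$. Then $\psi-a$ agrees with $\phi$ on
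$Z'\cup H$. By induction $\phi$ has an extension $\psi\in\mathcal P_i\otimes W$.

Let $\mu=\lambda_2\lambda_3^2\cdots\lambda_i^{i-1}$ and let
$\Delta=\sum_\gamma\mathrm{sgn}(\gamma)\gamma(\mu)$ be the Vandermonde
determinant. Put $\tau=\lambda_1\cdots\lambda_i\Delta\mu$. Then
\[
\delta:=\sum_{\gamma\in\mathcal S_i}\gamma(\tau)=\lambda_1\cdots\lambda_i\Delta^2
\]
is symmetric and has zero set $Z_i$. Each $\gamma\psi-\psi$ vanishes on $Z_i$, and
so is divisible by $\delta^{2/q}$ for a large power $q$ of $p$. Therefore
\[
\delta^{-1/q}\sum_\gamma\gamma(\tau^{1/q}\psi)
=\psi+\sum_\gamma\gamma(\tau)^{1/q}\,\frac{\gamma\psi-\psi}{\delta^{1/q}}
\]
is equivariant, lies in $\mathcal P_i\otimes W$, and agrees with $\psi$ on $Z_i$.
\end{proof}

\subsection{Generators indexed by the field}

Let $S$ be a local $p$-group. Its minimal ideal is its only regular $\J$-class,
and the subgroups of that ideal are $p$-groups. So all elements of $S$ act in the
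same way on each simple $\Fp S^1$-module. The ideal $I$ of $\Fp S^1$ spanned by
the differences of elements of $S$ is therefore nilpotent, say $I^c=0$.

Let $X$ be a set with a distinguished element $0$, and denote the generators of
$F_S(X)$ by $x_\lambda$, $\lambda\in X$. The tests $g$ embed $F_S(X)$ in
$\prod_g\Fp S^1$. Let $A(X)$ be the unital $\Fp$-subalgebra generated by the
image. A map $X\to X'$ induces an algebra homomorphism $A(X)\to A(X')$, in a
functorial way.

Put $y_\lambda=x_\lambda-x_0$. For a finite set $T\subseteq X\setminus\{0\}$, let
$C(T)$ be the span of those monomials in $x_0$ and the $y_\lambda$ in which the
set of indices of the $y$'s is exactly $T$. It is finite dimensional. Monomials
with $c$ or more $y$'s vanish, so $C(T)=0$ for $|T|\ge c$. Sending all indices
outside $T$ to $0$ fixes $C(T')$ pointwise if $T'\subseteq T$ and kills it
otherwise. It follows that
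\begin{equation}\label{eq2}
A(X)=\bigoplus_{|T|<c}C(T).
\end{equation}
This is the usual decomposition of a functor into cross effects.

Write $A_i=A(\{0,\dots,i\})$ and $C_i=C(\{1,\dots,i\})$. We now take the field
itself as index set. A point $\lambda\in\Bbbk^i$ induces a homomorphism
$\lambda_*\colon A_i\to A(\Bbbk)$ with $x_0\mapsto x_0$ and
$x_s\mapsto x_{\lambda_s}$. If $\lambda\notin Z_i$, it maps $C_i$ isomorphically
onto $C(\{\lambda_1,\dots,\lambda_i\})$. Call an $\Fp$-linear map
$f\colon A(\Bbbk)\to\Bbbk$ \emph{polynomial} if $\lambda\mapsto f(\lambda_*a)$ lies
in $\mathcal P_i$ for all $i$ and all $a\in A_i$. By \eqref{eq2} it is enough to
check this for $a\in C_i$.

\begin{lemma}\label{functional}
For every non-zero $a\in C_j$ there are a polynomial map $f$ and a point
$\mu\in\Bbbk^j$ such that $f(\mu_*a)\ne0$.
\end{lemma}

\begin{proof}
We define $f$ on the summands $C(T)$ by induction on $i=|T|$. Let
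$W_i=\mathrm{Hom}_{\Fp}(C_i,\Bbbk)$. Suppose that $f$ has been defined for $|T|<i$
and satisfies the polynomiality condition on $C_{i'}$ for all $i'<i$.

For $\lambda\in Z_i$, the space $\lambda_*C_i$ lies in a summand with $|T|<i$. So
$\phi(\lambda)=f\circ\lambda_*$ defines an equivariant map $Z_i\to W_i$. It is zero
on the hyperplanes $\lambda_s=0$. On a hyperplane $\lambda_s=\lambda_t$ the map
$\lambda_*$ factors through a fixed map $C_i\to C_{i-1}$, so $\phi$ is given there
by an element of $\mathcal P_{i-1}\otimes W_i$. Extend $\phi$ by
Lemma~\ref{extend}. For $|T|=i$, define $f$ on $C(T)$ by
$f\circ\lambda_*=\phi(\lambda)$, where $\lambda$ is any ordering of $T$. By
equivariance the ordering does not matter. The equality
$f\circ\lambda_*=\phi(\lambda)$ on $C_i$ now holds for all $\lambda\in\Bbbk^i$,
which completes the inductive step.

For $i<j$ choose the zero extension. For $i=j$, pick $\mu\notin Z_j$ and
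$\xi\in W_j$ with $\xi(a)\ne0$. Pick a polynomial $\eta$ with $\eta(\mu)=1$ which
vanishes on $Z_j$ and at the other points of the orbit $\mathcal S_j\mu$. Choose
the extension $\sum_\gamma\gamma(\eta\xi)$. Then $f(\mu_*a)=\xi(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}\eqref{main2.2}]
The spaces $C_0,\dots,C_{c-1}$ have finitely many non-zero elements. For each of
them choose $f$ as in Lemma~\ref{functional}. Let $V$ be the $\Bbbk$-span of all
translates $a\mapsto f(ab)$ of these maps, where $b\in A(\Bbbk)$, and let $\rho$
be the representation of $A(\Bbbk)$ on $V$ by translation.

The space $V$ is finite dimensional. Indeed, $A(\Bbbk)$ is spanned by the elements
$\lambda_*a$ with $a\in C_i$ and $i<c$. The functions
$(\lambda,\mu)\mapsto f(\lambda_*a\cdot\mu_*b)$, for the chosen $f$ and for
$a\in C_i$, $b\in C_j$, $i,j<c$, are finitely many elements of the rings
$\mathcal P_{i+j}$. So they involve only finitely many monomials in $\lambda$.

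The entries of $\rho(x_\lambda)$ are linear combinations of functions
$\lambda\mapsto f(ax_\lambda b)$, and so lie in $\mathcal P_1$. For each
$\lambda\in\Bbbk^n$ we get a representation $\rho\circ\lambda_*$ of
$F_S(n+1)\subseteq A_n$ on $V$. As functions of $\lambda$, its entries lie in
$\mathcal P_n$.

Let $u\ne v$ in $F_S(n+1)$. Choose a minimal $T$ such that the component $a$ of
$u-v$ in $C(T)$ is non-zero. One of the chosen $f$ satisfies $f(\mu_*a)\ne0$ for
some $\mu\in\Bbbk^T$. Extend $\mu$ by zeros to $\lambda\in\Bbbk^n$. Then
$\lambda_*(u-v)=\mu_*a$, and so $\rho(\lambda_*u)\ne\rho(\lambda_*v)$. Thus, for
each of the finitely many pairs $u\ne v$, some entry of
$\rho(\lambda_*u)-\rho(\lambda_*v)$ is a non-zero element of $\mathcal P_n$. At a
point where the product of these entries does not vanish, the representation is
effective. Hence $d_S(n+1)\le\dim V$ for all $n$.
\end{proof}

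\subsection{Linear varieties}

A variety of semigroups is \emph{periodic} if it satisfies an identity
$x^a=x^{a+E}$ with $E\ge1$. It need not be generated by a finite semigroup.

\begin{theorem}\label{linear}
Let $\mathfrak V$ be a periodic variety of semigroups and $p$ a prime. The
following are equivalent:
\begin{enumerate}[$($i$)$]
\item\label{lin1} the free semigroup of $\mathfrak V$ of countably infinite rank
is linear over some field of characteristic $p$;
\item\label{lin2} this is true of the free semigroups of $\mathfrak V$ of all
ranks;
\item\label{lin3} $\mathfrak V$ is generated by a finite local $p$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{lin3}. In the preceding proof, two words $u,v$ are equal in the free
semigroup if and only if $\rho(\lambda_*u)$ and $\rho(\lambda_*v)$ are equal as
matrices over $\mathcal P_n$. To obtain \eqref{lin2}, substitute for the
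parameters any family of algebraically independent elements of a perfect extension
of $\Bbbk$. Clearly \eqref{lin2} implies \eqref{lin1}.

Assume \eqref{lin1}, with a representation of dimension $D$ over an algebraically
closed field. Only finitely many eigenvalues occur. So the trace argument of
Lemma~\ref{burnside} shows that the semigroup has finite image on each
composition factor. Hence infinitely many free generators $x_0,x_1,\dots$ act in
the same way on all composition factors. They generate a copy of the free
semigroup, and every monomial containing $D$ of the matrices $y_i=x_i-x_0$ is
zero.

For distinct elements $u,v$ of this copy, expand $u-v$ in $x_0$ and the $y_i$, and
group the monomials by their set $T$ of indices. Take a minimal $T$ with non-zero
contribution. Then $|T|<D$, and $u,v$ remain distinct when all $x_i$ with
$i\notin T$ are replaced by $x_0$. So $\mathfrak V$ is generated by its free
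semigroup of rank $D$. This semigroup is finitely generated, periodic and linear,
and is therefore finite by the theorem of McNaughton and Zalcstein~\cite{MZ}. It
is a local $p$-group by Theorem~\ref{main2}\eqref{main2.1}.
\end{proof}

A nilpotent variety of groups is generated by one of its free groups of finite
rank. So we obtain the following extension of~\cite{We}.

\begin{corollary}
A relatively free group of infinite rank and finite exponent is linear over some
field of characteristic $p>0$ if and only if it is a nilpotent $p$-group.
\end{corollary}

\section{Logarithmic growth in characteristic zero}\label{s7}

The roots in Lemma~\ref{extend} cannot be dispensed with. The example below
reflects the known fact that the non-empty subsets of size at most three of the
complex line do not form an algebraic variety, cf.~\cite[\S3.4]{BD}.

\begin{proof}[Proof of Theorem~\ref{main2}\eqref{main2.3}]
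Here $S$ is locally trivial, so it satisfies $uyv=uv$ for all words $u,v$ of
length $|S|$. Thus every element of $F_S(X)$ is a word of length at most $2|S|$.
Put $K=4|S|$. Two distinct elements involve at most $K$ letters, and they remain
distinct under any map $X\to\{1,\dots,K\}$ that is injective on those letters. A
random map is injective on a given set of $K$ letters with probability $K!/K^K$.
So there is a family of $O(\log n)$ maps containing, for each such set, one that
is injective on it. Hence $F_S(n)$ embeds in a product of $O(\log n)$ copies of
$F_S(K)$, which proves the upper bound.

Now consider the variety defined by
\begin{equation}\label{eq3}
xy=yx,\qquad x^2y=xy^2,\qquad x_1x_2x_3x_4=0.
\end{equation}
Its free semigroup consists of zero and the commutative monomials of degrees one,
two and three, where monomials of degree three are identified when they have the
same set of letters. The variety is generated by its free semigroup $S$ of rank
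six. The cubes of the letters are pairwise distinct.

Let $V$ be an effective module for $F_S(X)$, where $|X|=n$. Choose $v\in V$ and
$\xi\in V^*$ such that the numbers $\xi(x^3v)$, $x\in X$, are pairwise distinct.
Let $U$ be the span of the vectors $xv$, and choose a basis $b_1,\dots,b_r$ of $U$
among them. By commutativity there is a symmetric trilinear form $T$ on $U$ with
$T(xv,yv,zv)=\xi(xyzv)$ for $x,y,z\in X$. Define a bilinear form $B$ on $U$ by
$B(u,b_j)=T(u,b_j,b_j)$. The identity $x^2y=xy^2$ shows that $B$ is symmetric and
that, for $u=xv$,
\[
T(u,u,b_j)=B(u,b_j),\qquad j=1,\dots,r.
\]
So each $xv$ is a critical point of the polynomial $\Phi(u)=2T(u,u,u)-3B(u,u)$,
with critical value $-\xi(x^3v)$. The critical locus is defined by $r$ equations
of degree at most two, so it has at most $2^r$ irreducible components by
B\'ezout's inequality. In characteristic zero $\Phi$ is constant on each of them.
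Therefore $n\le2^r\le2^{\dim V}$.
\end{proof}

\begin{question}
For which locally trivial $S$ is $d_S(n)$ bounded over $\mathbb C$?
\end{question}

\section{The table of growth types}\label{s8}

The table applies Theorems~\ref{main1} and~\ref{main2} to some familiar
generators. The field is algebraically closed, and ``polynomial'' means at least
linear and polynomially bounded.

\begin{center}
\small
\begin{tabular}{|l||c|c|}
\hline
Generator of the variety & $p=0$ & $p>0$\\
\hline\hline
Nilpotent semigroup & $O(\log n)$ & bounded\\
\hline
Generator of the variety \eqref{eq3} & $\Theta(\log n)$ & bounded\\
\hline
Non-trivial $\ell$-group, $\ell$ prime & polynomial & bounded if $\ell=p$,\\
 & & else polynomial\\
\hline
Non-trivial band monoid & polynomial & polynomial\\
\hline
Non-trivial $\J$-trivial monoid & polynomial & polynomial\\
\hline
Non-nilpotent group & exponential & exponential\\
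\hline
Non-orthodox completely simple & exponential & exponential\\
semigroup with identity adjoined & & \\
\hline
Full transformation monoid $\mathcal T_k$, $k\ge3$ & exponential & exponential\\
\hline
Symmetric inverse monoid $\mathcal{IS}_k$, $k\ge2$ & exponential & exponential\\
\hline
$\mathrm{Mat}_{k\times k}(\mathbb F_q)$, $k\ge2$ & exponential & exponential\\
\hline
\end{tabular}
\end{center}

\end{document}
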